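\documentclass[leqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title[A mean-zero argument for Riesz transforms]{A mean-zero argument for dimension-free bounds on Riesz transforms of Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B20, 35J10 (primary); 47D08 (secondary)}
\keywords{Riesz transforms, Schr\"odinger operators, Poisson semigroup}

\begin{abstract}
Let $L=-\Delta+V$ with $0\leq V\in L^1_{\rm loc}(\mathbb R^d)$. Dziuba\'nski proved that, for $1<p\leq 2$, the $L^p$ norm of $\nabla L^{-1/2}$ is at most $2^{(2-p)/p}$ times that of $\nabla(-\Delta)^{-1/2}$. We give a simpler proof, with the same constant. The key $L^1$ bound follows from one pointwise inequality and the fact that a real function of mean zero has twice the $L^1$ norm of its positive part. No perturbation formula and no estimate for $VL^{-1}$ is needed.
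\end{abstract}

\maketitle

\section{Introduction and statement of the result}

Write $R_j=\partial_j(-\Delta)^{-1/2}$, $j=1,\dots,d$, for the classical Riesz transforms, and $\|\cdot\|_p$ for the norm of $L^p=L^p(\mathbb R^d)$. By a theorem of Stein \cite{St83}, for each $1<p<\infty$ the inequality
\begin{equation}\label{eq:Stein}
\Big\|\Big(\sum_{j=1}^d|R_jf|^2\Big)^{1/2}\Big\|_p\leq C_p\|f\|_p
\end{equation}
holds with one constant $C_p$ in all dimensions.

Now let $L=-\Delta+V$, where $0\leq V\in L^1_{\rm loc}(\mathbb R^d)$, and put $\mathcal R_j=\partial_jL^{-1/2}$. This note gives a new proof of the following theorem. It is due to Dziuba\'nski \cite{Dz} for $d\geq3$, and Ouhabaz \cite[Section 3]{O1} removed the restriction on $d$.

\begin{theorem}\label{main}
Let $d\geq1$ and $1<p\leq2$, and let $C_p$ be any constant for which \eqref{eq:Stein} is true. Then
\begin{equation}\label{eq:main}
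\Big\|\Big(\sum_{j=1}^d|\mathcal R_jf|^2\Big)^{1/2}\Big\|_p\leq 2^{(2-p)/p}C_p\|f\|_p.
\end{equation}
\end{theorem}

For earlier bounds on $\mathcal R_j$, not of this dimension-free form, see \cite{AB, Sh, Si}. The proofs in \cite{Dz} and \cite{O1} write $\mathcal R_j=R_jT$, where $T=(-\Delta)^{1/2}L^{-1/2}$, and interpolate between an immediate $L^2$ bound for $T$ and the estimate $\|Tf\|_1\leq2\|f\|_1$. The work lies in this last estimate. Both papers insert a perturbation identity (Duhamel's formula in \cite{Dz}, the resolvent identity in \cite{O1}) into integral formulas for the square roots. They then evaluate the resulting multiple integral in terms of $VL^{-1}$, and appeal to a separate lemma, $\|VL^{-1}f\|_1\leq\|f\|_1$. A different route to dimension-free bounds was opened by Ouyang, Spector and Stockdale \cite{OSS} and extended to general operators in \cite{CJLL, O2}. It gives weak type $(1,1)$ estimates by solving an obstacle problem, and $L^p$ bounds then follow with the constants of real interpolation.

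We keep Dziuba\'nski's factorization and interpolation, and replace the whole proof of the $L^1$ estimate by the single line \eqref{eq:key}. The idea is that $Tf\leq f$ for $f\geq0$, while $Tf$, being a half-Laplacian, should have mean zero. Its negative part then has the same mass as its positive part, which is at most $\|f\|_1$. We apply this reasoning to difference quotients of the Poisson semigroup, where it is rigorous. The potential never appears in the computation.

The inequality $Tf\leq f$ is not new. It is visible in the kernel formula of \cite{Dz}, which builds on \cite{DZ}, and Musina and Nazarov \cite{MN} proved a related comparison of fractional Laplacians on domains. What we add is that this one-sided bound and conservation of mass already give the $L^1$ estimate.

Section \ref{sec:sharp} shows that the constant $2$ in that estimate cannot be lowered.

\section{Proof of Theorem \ref{main}}

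Put $A=(-\Delta)^{1/2}$ and $B=L^{1/2}$. As usual, $L$ is defined by its quadratic form. Thus $D(B)=\{u\in W^{1,2}(\mathbb R^d):V^{1/2}u\in L^2\}\subset D(A)$ and
\begin{equation}\label{eq:form}
\|Au\|_2^2=\|\nabla u\|_2^2\leq\|\nabla u\|_2^2+\|V^{1/2}u\|_2^2=\|Bu\|_2^2,\qquad u\in D(B).
\end{equation}
In particular the self-adjoint operator $B$ is injective, so it has dense range. Hence $T=AB^{-1}$ and $\mathcal R_j=\partial_jB^{-1}$ extend to contractions of $L^2$, and $\mathcal R_j=R_jT$.

Let $P_t=e^{-tA}$ and $Q_t=e^{-tB}$. The operator $P_t$ is convolution with the Poisson kernel, a probability density, so it preserves integrals. Our only other input is the classical consequence of the Feynman--Kac formula that $0\leq e^{-sL}f\leq e^{s\Delta}f$ for $0\leq f\in L^2$ (see also \cite[Chapter 4]{Obook}). By the subordination formula \cite[Chapter III]{St70}, $Q_t$ and $P_t$ are the averages of $e^{-sL}$ and $e^{s\Delta}$ against the same probability measure on $\{s>0\}$. Therefore
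\begin{equation}\label{eq:dom}
0\leq Q_tf\leq P_tf\qquad\text{for }0\leq f\in L^2,\ t>0.
\end{equation}

\begin{lemma}\label{lem}
If $f\in L^1\cap L^2$, then $\|Tf\|_1\leq2\|f\|_1$.
\end{lemma}

\begin{proof}
Suppose first that $f\geq0$. Fix $N>0$ and set $u=\int_0^NQ_sf\,ds$. Then $u\in D(B)$ and $Bu=f-Q_Nf$. By \eqref{eq:dom}, $u$ is non-negative and integrable, and for $t>0$,
\begin{equation}\label{eq:key}
u-P_tu\leq u-Q_tu=\int_0^tQ_sf\,ds-\int_N^{N+t}Q_sf\,ds\leq\int_0^tP_sf\,ds.
\end{equation}
The left-hand side has integral zero. The right-hand side is non-negative and has integral $t\|f\|_1$. Hence
\[
\|u-P_tu\|_1=2\int_{\mathbb R^d}(u-P_tu)_+\,dx\leq2t\|f\|_1.
\]
As $t\to0$, the quotient $(u-P_tu)/t$ converges in $L^2$ to $Au=T(f-Q_Nf)$. As $N\to\infty$, this converges in $L^2$ to $Tf$, because $B$ is injective and so $Q_Nf\to0$ by the spectral theorem. Fatou's lemma, applied along a.e.\ convergent subsequences, shows that the $L^1$ bound survives both limits. Thus $\|Tf\|_1\leq2\|f\|_1$.

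For a complex simple function $f=\sum a_k\chi_{E_k}$, with disjoint sets $E_k$ of finite measure, we get $\|Tf\|_1\leq2\sum|a_k||E_k|=2\|f\|_1$. Such functions are dense in $L^1\cap L^2$, so Fatou's lemma gives the general case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The operator $T$ has norm at most $1$ on $L^2$ by \eqref{eq:form}, and at most $2$ on $L^1$ by Lemma \ref{lem}. The Riesz--Thorin theorem gives $\|Tf\|_p\leq2^{(2-p)/p}\|f\|_p$ for $f\in L^p\cap L^2$. Since $\mathcal R_jf=R_j(Tf)$, inequality \eqref{eq:Stein} applied to $Tf$ is \eqref{eq:main}. It extends to all of $L^p$ by density.
\end{proof}

\begin{remark}
As in \cite{Dz}, Lemma \ref{lem} also transfers weak type $(1,1)$ estimates from $R_j$ to $\mathcal R_j=R_jT$, with the constant doubled.
\end{remark}

\begin{remark}
The proof used only \eqref{eq:form} and \eqref{eq:dom}, and never a formula for the difference of the two operators. It therefore also covers $L=-\Delta+V$ with Dirichlet boundary conditions on an arbitrary open set $\Omega\subset\mathbb R^d$. Indeed, replace $W^{1,2}(\mathbb R^d)$ by $W^{1,2}_0(\Omega)$ in $D(B)$, extend functions on $\Omega$ by zero, and keep $A$ and $P_t$ on the whole space. Then \eqref{eq:form} is unchanged, and \eqref{eq:dom} holds for $0\leq f\in L^2(\Omega)$ by domain monotonicity of heat semigroups \cite[Chapter 4]{Obook}. The same lines, with $T\colon L^2(\Omega)\to L^2(\mathbb R^d)$, give \eqref{eq:main} on $L^p(\Omega)$ with the same constant.
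\end{remark}

\section{A counterexample}\label{sec:sharp}

The failure of Theorem \ref{main} for $p>2$ is shown in \cite{Dz}, following \cite{Sh}. Here we check that nothing is lost in the proof of Lemma \ref{lem}. This section is not needed for the theorem.

\medskip
{\bf Counterexample.} Let $d\geq1$ and $c<2$. The inequality $\|Tf\|_1\leq c\|f\|_1$ fails for some constant potential.

Take $V\equiv m^2$ with $m>0$. The corresponding operator $T_m$ has Fourier multiplier $|\xi|(|\xi|^2+m^2)^{-1/2}$. Let $f=\chi_E$, where $E$ is a ball. By Lemma \ref{lem}, $T_mf$ is integrable. Its Fourier transform vanishes at the origin, so its integrals over $E$ and over the complement of $E$ cancel. Since $T_mf\to f$ in $L^2$ as $m\to0$, we obtain
\[
\|T_mf\|_1\geq2\Big|\int_ET_mf\,dx\Big|\longrightarrow2|E|=2\|f\|_1.
\]

\end{document}
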